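\documentclass[a4paper]{jpconf}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}
\begin{document}
\title{$\Lambda$CDM cosmology with a quiescent anisotropy, positive energy and a constant gravitational coupling in a higher dimensional steady state universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universe whose $(3+n)$--dimensional volume is constant can combine the Friedmann equation of the $\Lambda$CDM model with a constant shear. The known realization needs a negative energy density and a gravitational coupling $G$ that grows with the observable volume. In this work we remove both difficulties. In ghost-free dilaton gravity, we find a necessary and sufficient condition for constant total volume, constant $G$, exact $\Lambda$CDM expansion and constant triaxial shear to be compatible with the null energy condition. Whenever it holds, we give an explicit action that has this universe as an exact solution and whose sources obey the dominant energy condition. For the Planck parameters, such a phase can extend from an arbitrarily early time to beyond the present if and only if $n\geq4$. It cannot last forever, and our solution attains the longest possible duration. A suitably oriented shear of about $8\times10^{-6}H_0$ lowers the CMB quadrupole to its observed value.
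\end{abstract}

\section{Introduction}
One explanation for the smallness of extra dimensions is that they have contracted while the three observed dimensions expanded~\cite{Chodos,Freund}. In the steady state universe of Dereli and Tucker~\cite{DT}, these two processes balance, and the volume of the whole space does not change. The idea was later extended to curved spaces~\cite{AD1}, to dilaton gravity without matter~\cite{AD2}, and to gravity with Euler-Poincar\'e terms~\cite{ADO}, with the aim of obtaining a realistic expansion history for the external (observable) space.

In Ref.~\cite{ADK}, Akarsu, Dereli and Kat{\i}rc{\i} let the external space be axisymmetric and found that constant total volume keeps its shear constant. With a suitable fluid they obtained exactly the Friedmann equation of the Lambda-cold dark matter ($\Lambda$CDM) model. A constant shear is negligible at nucleosynthesis, yet it can change the quadrupole of the cosmic microwave background (CMB), as in the ellipsoidal universe proposal~\cite{Campanelli}. In Ref.~\cite{Katirci}, Kat{\i}rc{\i} considered a triaxial external space and recovered the constant shear from a kinematical constraint, again in general relativity.

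The model of Ref.~\cite{ADK} has three shortcomings. Its fluid has negative energy density. The fluid is prescribed as a function of redshift and has no action. Most seriously, the four-dimensional gravitational coupling grows as the cube of the scale factor. This gives $\dot G/G\simeq2\times10^{-10}\,{\rm yr}^{-1}$ today, whereas lunar laser ranging gives $(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$~\cite{LLR}. It also makes $G$ at nucleosynthesis some $10^{27}$ times smaller than it is now. Tension between acceleration, constant $G$ and the null energy condition (NEC) is familiar in other compactifications~\cite{SW}.

In the current paper, we keep the constant total volume, the exact $\Lambda$CDM expansion and the constant shear, and we remove all three shortcomings. We work in dilaton gravity, determine exactly when these properties are compatible with constant $G$ and the NEC, and construct a solution from an action in every such case. The ingredients of the construction are known separately. They are flux compactification on spheres~\cite{FR,BD} with a flat direction like that of Salam and Sezgin~\cite{SS}, anisotropic stress from fields coupled to a rolling scalar~\cite{CLW95,WKS,TMH}, dark matter with a field-dependent mass~\cite{Amendola}, and the reconstruction of couplings from a given metric~\cite{EM}. What is new is the criterion, the exact solution that attains it, and the resulting sharp bounds on the number of dimensions and on the duration of the steady state.

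\section{The model}

We take the gravitational theory to be $(4+n)$--dimensional dilaton gravity, with signature $(-,+,\dots,+)$;
\begin{equation}
\label{action}
S=\frac{1}{2\tilde\kappa}\int {\rm d}^{4+n}x\sqrt{-\tilde g}\left[\Phi\tilde R-\frac{\omega}{\Phi}(\nabla\Phi)^2\right]+S_{\rm ord}+S_{\rm dark},\qquad \omega>-\frac{n+3}{n+2}.
\end{equation}
Here $\tilde\kappa>0$ and $\Phi=e^{\phi}$. In terms of the metric $\Phi^{2/(n+2)}\tilde g_{\mu\nu}$, the gravitational Lagrangian is that of general relativity with the kinetic term $-(\omega+\frac{n+3}{n+2})(\nabla\phi)^2$. The bound on $\omega$ therefore says that the dilaton is not a ghost. The low-energy string action has $\omega=-1$. The metric field equations are
\begin{equation}
\label{FE}
\Phi\tilde G_{\mu\nu}=\tilde\kappa\tilde T_{\mu\nu}+\frac{\omega}{\Phi}\left[\nabla_\mu\Phi\nabla_\nu\Phi-\frac12\tilde g_{\mu\nu}(\nabla\Phi)^2\right]+\nabla_\mu\nabla_\nu\Phi-\tilde g_{\mu\nu}\Box\Phi,
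\end{equation}
where any dilaton potential is included in $\tilde T_{\mu\nu}$.

For the geometry, we take $\Phi=\Phi(t)$ and a Bianchi type I external space;
\begin{equation}
\label{metric}
{\rm d}S^2=-{\rm d}t^2+\sum_{i=1}^3a_i(t)^2{\rm d}x_i^2+\gamma_{AB}(t,\theta)\,{\rm d}\theta^A{\rm d}\theta^B .
\end{equation}
For now the compact internal space is arbitrary and need not be homogeneous. We define
\begin{equation}
a=(a_1a_2a_3)^{1/3},\quad H=\frac{\dot a}{a},\quad H_i=\frac{\dot a_i}{a_i},\quad \sigma_i=H_i-H,\quad \sigma^2=\frac12\sum_i\sigma_i^2 .
\end{equation}
The axes are ordered so that $\sigma_1\geq\sigma_2\geq\sigma_3$, whence $\sigma_3\leq0$, and $a_i=1$ at the present time $t_0$. The four-dimensional gravitational coupling is
\begin{equation}
\label{Gdef}
8\pi G=\frac{\tilde\kappa}{\Phi V_{\rm int}},
\end{equation}
where $V_{\rm int}$ is the internal volume. We check at the end of this section that it is the coupling measured locally in our solution.

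For the sources, $S_{\rm ord}$ describes baryons and radiation. These are minimally coupled perfect fluids in the external space, spread uniformly over the internal space and exerting no pressure along it. Their four-dimensional densities are $\rho_{\rm b}\propto a^{-3}$ and $\rho_{\rm r}\propto a^{-4}$, either of which may vanish. We write $\varrho_{\rm b,r}=8\pi G\rho_{\rm b,r}$, so that their higher-dimensional densities $\rho_{\rm b,r}/V_{\rm int}$ equal $\Phi\varrho_{\rm b,r}/\tilde\kappa$. Every other source belongs to $S_{\rm dark}$.

The steady state condition is that the spatial volume element be constant in time at each point;
\begin{equation}
\label{steady}
\partial_t\left(a^3\sqrt{\det\gamma}\right)=0 .
\end{equation}
The extrinsic curvature $K$ of the constant time slices is then traceless. Its internal block has trace $-3H$, so the Cauchy-Schwarz inequality gives
\begin{equation}
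\label{CS}
{\rm tr}\,K^2\geq3H^2+2\sigma^2+\frac{9}{n}H^2,
\end{equation}
with equality when the internal space contracts isotropically. In an orthonormal frame we have $\tilde G_{00}=\frac12(\mathcal R-{\rm tr}\,K^2)$, $\tilde R_{00}=-{\rm tr}\,K^2$ and $\tilde R_{II}=\mathcal R_I+\dot H_I$. Here $\mathcal R$ is the spatial scalar curvature, and $\mathcal R_I$ and $H_I$ are the spatial Ricci curvature and the expansion rate along the direction $I$. The $00$ component of Eq.~(\ref{FE}) and its contraction with the null vector $e_0+e_I$ become
\begin{align}
\frac{\tilde\kappa\tilde\rho}{\Phi}&=\frac12\left(\mathcal R-{\rm tr}\,K^2-\omega\dot\phi^2\right),\label{E0}\\
\frac{\tilde\kappa(\tilde\rho+\tilde p_I)}{\Phi}&=\mathcal R_I+\dot H_I+H_I\dot\phi-\ddot\phi-(1+\omega)\dot\phi^2-{\rm tr}\,K^2.\label{EI}
\end{align}
For any internal metric, Eq.~(\ref{EI}) holds along the external axes, with $\mathcal R_i=0$. It also holds along the internal directions for the products of spheres used below.

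These equations show what must be changed in Ref.~\cite{ADK}. In general relativity, with $\Phi=1$ and constant shear, Eq.~(\ref{EI}) gives $\tilde\kappa(\tilde\rho+\tilde p_i)=\dot H-{\rm tr}\,K^2$. This is negative throughout the $\Lambda$CDM history, so no internal geometry can restore the NEC. Moreover, the differences of the external equations give
\begin{equation}
\label{shear}
\frac{\rm d}{{\rm d}t}\left[\Phi(\sigma_i-\sigma_j)\right]=\tilde\kappa(\tilde p_i-\tilde p_j).
\end{equation}
With isotropic external pressure, a constant nonzero shear forces $\Phi$ to be constant, and hence $G\propto a^3$. Within the class (\ref{action})--(\ref{metric}), a running dilaton and an anisotropic stress are thus both necessary.

We now require, in addition to Eq.~(\ref{steady}),
\begin{equation}
\label{target}
G={\rm const},\qquad \sigma_i={\rm const},\qquad H^2=H_0^2\left(\Omega_{\Lambda}+\Omega_{\rm m}a^{-3}+\Omega_{\rm r}a^{-4}\right),
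\end{equation}
with $H>0$ and positive density parameters adding up to one. Since $V_{\rm int}\propto a^{-3}$, the first requirement means $\Phi\propto a^3$. We absorb the constant into $\tilde\kappa$ and set $\Phi=a^3$. Substituting $\dot\phi=3H$ and Eq.~(\ref{CS}) into Eq.~(\ref{EI}), we obtain
\begin{equation}
\label{NECi}
\frac{\tilde\kappa(\tilde\rho+\tilde p_i)}{\Phi}\leq-2\dot H-cH^2-2\sigma^2+3H\sigma_i,
\end{equation}
where
\begin{equation}
\label{cdef}
c\equiv9\left(1+\omega+\frac1n\right)>\frac{18}{n(n+2)} .
\end{equation}
The last inequality is equivalent to the absence of a ghost. Subtracting the ordinary matter from Eq.~(\ref{NECi}) for $i=3$, we see that the dark sector can obey the NEC only if
\begin{equation}
\label{N}
\mathcal N(a)\equiv-2\dot H-cH^2-2\sigma^2+3H\sigma_3-\varrho_{\rm b}-\frac43\varrho_{\rm r}\geq0 .
\end{equation}
Our main result is that there is no other obstruction.
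\begin{quote}
\emph{Let $0<a_-<a_+$. There exist an internal space and a dark sector obeying the NEC for which Eqs.~(\ref{steady}) and (\ref{target}) hold on $a_-\leq a\leq a_+$ if and only if $\mathcal N\geq0$ on that interval. In that case the dark sector can be taken to have the action (\ref{dark}) below, and every source obeys the dominant energy condition.}
\end{quote}

It remains to prove sufficiency, so suppose that $\mathcal N\geq0$. The Hubble law (\ref{target}) satisfies $0\leq-\dot H\leq2H^2$, and hence $c\leq4$. By Eq.~(\ref{cdef}), this excludes $n=1$. Choose any divisor $d\geq2$ of $n$, and let the internal space be a product of $k=n/d$ round $d$--spheres of common radius
\begin{equation}
s=s_0\,a^{-3/n}.
\end{equation}
Then Eq.~(\ref{steady}) holds, and Eq.~(\ref{CS}) is an equality. The field equations (\ref{E0}) and (\ref{EI}) read
\begin{align}
\frac{\tilde\kappa\tilde\rho}{\Phi}&=\frac{n(d-1)}{2s^2}+\left(3-\frac c2\right)H^2-\sigma^2,\label{g1}\\
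\frac{\tilde\kappa(\tilde\rho+\tilde p_i)}{\Phi}&=-2\dot H-cH^2-2\sigma^2+3H\sigma_i,\label{g2}\\
\frac{\tilde\kappa(\tilde\rho+\tilde p_{\rm int})}{\Phi}&=\frac{d-1}{s^2}-\left(3+\frac3n\right)\dot H-\left(3+\frac9n+c\right)H^2-2\sigma^2.\label{g3}
\end{align}
The dark sector consists of a potential, $k$ field strengths $F_\alpha$ of rank $d$, two axions $\chi_i$, and dark matter particles of mass $m(\Phi)$;
\begin{equation}
\label{dark}
S_{\rm dark}=-\frac{1}{\tilde\kappa}\int {\rm d}^{4+n}x\sqrt{-\tilde g}\left[U(\Phi)+\frac{f(\Phi)}{2\,d!}\sum_{\alpha=1}^kF_\alpha^2+\frac12\sum_{i=1}^2h_i(\Phi)(\nabla\chi_i)^2\right]-\sum\int m(\Phi)\,{\rm d}\tau .
\end{equation}
Let $F_\alpha$ be the volume form of the $\alpha$th unit sphere, let $\chi_i=x_i$, and let the particles be comoving. Their number density $\nu$ is constant, because the total volume is. Since $\Phi$ depends only on time, these choices solve ${\rm d}(f{*F_\alpha})=0$, $\nabla^\mu(h_i\nabla_\mu\chi_i)=0$ and the equations of motion of the particles, whatever the coupling functions are.

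Each flux and each axion has pressure equal to its energy density along the directions it occupies, and to minus its energy density along the others. The total energy-momentum tensor is thus diagonal, with
\begin{align}
\tilde\kappa\tilde\rho&=U+\frac{kf}{2s^{2d}}+\sum_{i=1}^2\frac{h_i}{2a_i^2}+\tilde\kappa\nu m+\Phi(\varrho_{\rm b}+\varrho_{\rm r}),\label{m1}\\
\tilde\kappa(\tilde\rho+\tilde p_i)&=\frac{h_i}{a_i^2}+\tilde\kappa\nu m+\Phi\left(\varrho_{\rm b}+\frac43\varrho_{\rm r}\right),\qquad h_3\equiv0,\label{m2}\\
\tilde\kappa(\tilde\rho+\tilde p_{\rm int})&=\frac{f}{s^{2d}}+\tilde\kappa\nu m+\Phi(\varrho_{\rm b}+\varrho_{\rm r}).\label{m3}
\end{align}
Comparing Eq.~(\ref{m2}) with Eq.~(\ref{g2}) fixes $m$ and $h_i$. Then Eqs.~(\ref{m3}) and (\ref{g3}) fix $f$, and Eqs.~(\ref{m1}) and (\ref{g1}) fix $U$. The result is
\begin{equation}
\label{couplings}
\begin{aligned}
\tilde\kappa\nu m&=\Phi\,\mathcal N, & h_i&=3(\sigma_i-\sigma_3)\,\Phi Ha_i^2,\\
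f&=\Phi s^{2d}\left[\frac{d-1}{s^2}-Z\right],\qquad & U&=\Phi\left[\frac k2\left(\frac{(d-1)^2}{s^2}+Z\right)+u\right],
\end{aligned}
\end{equation}
where
\begin{align}
Z&=\left(1+\frac3n\right)(\dot H+3H^2)+3H\sigma_3-\frac13\varrho_{\rm r},\\
u&=2\dot H+\left(3+\frac c2\right)H^2+\sigma^2+\frac32H\sigma_3+\frac13\varrho_{\rm r}.\label{u}
\end{align}
The right-hand sides are known functions of $\Phi$, through $a=\Phi^{1/3}$, $a_i=ae^{\sigma_i(t-t_0)}$ and $t-t_0=\int_1^a{\rm d}a/(aH)$. If $\sigma_i=\sigma_3$, the axion $\chi_i$ is simply omitted.

All the metric and matter equations now hold. By general covariance, the divergence of Eq.~(\ref{FE}) is proportional to the dilaton equation times $\nabla_\mu\Phi$ whenever the matter equations hold. As $\dot\Phi\neq0$, the dilaton equation holds too, and the solution is exact.

We must still check the signs. Evidently $m\geq0$ and $h_i\geq0$. We have $H^2\leq\dot H+3H^2\leq3H^2$, and $\mathcal N\geq0$ implies $3H|\sigma_3|+\frac43\varrho_{\rm r}\leq4H^2$. With $n\geq2$, it follows that
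\begin{equation}
-3H^2\leq Z\leq\frac{15}{2}H^2,\qquad u>-3H^2 .
\end{equation}
Hence $f>0$ and $U>0$ wherever $Hs\leq1/3$. Both $H$ and $s$ decrease with $a$, so it is enough to choose
\begin{equation}
s_0\leq\frac{a_-^{3/n}}{3H(a_-)} .
\end{equation}
With non-negative couplings, each term in Eq.~(\ref{dark}) obeys the dominant energy condition, as does the ordinary matter. This completes the proof. The restriction on $s_0$ is mild: for $a_-=10^{-12}$ and $n\geq4$, any $s_0\lesssim10^{-6}\,$m satisfies it.

Next, we work out what the criterion allows. We set
\begin{equation}
\label{ordinary}
\varrho_{\rm b}=3H_0^2\Omega_{\rm b}a^{-3},\qquad \varrho_{\rm r}=3\left(1-\frac c4\right)H_0^2\Omega_{\rm r}a^{-4},
\end{equation}
the latter being the largest amount of radiation that Eq.~(\ref{N}) permits as $a\to0$. Then
\begin{equation}
\label{a3N}
a^3\mathcal N=H_0^2\left[(3-c)\Omega_{\rm m}-3\Omega_{\rm b}\right]-\left(c\,\Omega_\Lambda H_0^2+2\sigma^2\right)a^3-3|\sigma_3|a^3H .
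\end{equation}
Since $a^3H$ increases from zero, this expression decreases strictly and without bound. If the square bracket is positive, it has a single zero $a_*$, and $\mathcal N\geq0$ exactly for $a\leq a_*$. For small shear,
\begin{equation}
\label{astar}
a_*^3\simeq\frac{(3-c)\Omega_{\rm m}-3\Omega_{\rm b}}{c\,\Omega_\Lambda}.
\end{equation}
Our solution therefore covers any interval $[a_-,a_*]$, and no dark sector obeying the NEC can prolong it. The present day is included when $\mathcal N(1)\geq0$, which for small shear reads $c\lesssim3(\Omega_{\rm m}-\Omega_{\rm b})$. With the Planck values $\Omega_{\rm m}=0.3158$, $\Omega_{\rm b}=0.0494$ and $\Omega_{\rm r}\approx10^{-4}$~\cite{Planck}, the allowed range is
\begin{equation}
\label{window}
\frac{18}{n(n+2)}<c\lesssim0.80 .
\end{equation}
It is non-empty for every $n\geq4$, the lower limit being $3/4$ at $n=4$. For $n\leq3$ we have $c>6/5$, while $-2\dot H/H^2=0.95$ today. Then Eq.~(\ref{NECi}) shows that even the total source violates the NEC, whatever the ordinary matter and the shear. \emph{The steady state (\ref{target}) can thus reach the present day without violating the NEC if and only if $n\geq4$.} In ten dimensions the range is $-9/8<\omega\lesssim-1.08$. The string value $\omega=-1$ requires $n\geq12$, and it gives $a_*\simeq1.3$ in twenty-six dimensions.

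The lower bound on $n$ is not special to $\Lambda$CDM. A time-dependent shear only adds $\dot\sigma_i$ to the right-hand side of Eq.~(\ref{NECi}). Averaging over $i$, we find that constant volume, constant $G$ and the NEC imply
\begin{equation}
1+q=-\frac{\dot H}{H^2}\geq\frac c2>\frac{9}{n(n+2)}
\end{equation}
for any expansion history, where $q$ is the deceleration parameter.

We turn to the CMB. The comoving momenta of photons are conserved, so the temperature seen in the direction $\hat n$ is proportional to $(\sum_i\hat n_i^2e^{2\sigma_i\Delta t})^{-1/2}$, where $\Delta t$ is the time since recombination. To first order in $\sigma\Delta t$ this is the familiar pure quadrupole~\cite{Campanelli,BM};
\begin{equation}
\label{quad}
\Delta T(\hat n)=-T_0\Delta t\sum_i\sigma_i\hat n_i^2,\qquad \sqrt{D_2}=\frac45\,T_0\,\sigma\Delta t .
\end{equation}
The second relation follows from $\langle\Delta T^2\rangle=\frac{4}{15}(T_0\sigma\Delta t)^2$ and $D_2\equiv3C_2/\pi=\frac{12}{5}\langle\Delta T^2\rangle$. The two independent $\sigma_i$ and the orientation of the axes supply all five components of a quadrupole. Our solution can therefore rescale any primordial quadrupole, which an axisymmetric shear cannot do.

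Following Ref.~\cite{ADK}, we ask for a reduction of $\sqrt{D_2}$ from $32\,\mu$K to $15\,\mu$K. With $T_0=2.7255\,$K, $H_0\Delta t=0.95$ and the shear oriented against the primordial quadrupole, this takes
\begin{equation}
\sigma\simeq8\times10^{-6}H_0,\qquad \frac{\sigma^2}{3H_0^2}\simeq2\times10^{-11}.
\end{equation}
(The density parameter $5.8\times10^{-7}$ quoted in Ref.~\cite{ADK} gives $16\,$mK, rather than $16\,\mu$K, in the formula used there.) This shear changes $\mathcal N(1)/H_0^2$ by less than $3\times10^{-5}$, so Eq.~(\ref{window}) is unaffected. The required orientation remains an assumption, as it is in Ref.~\cite{ADK}.

Finally, we examine whether constant $G$ and constant volume survive small disturbances. Unlike the results above, this part holds only to leading order in the small quantities $Hs$ and $\sigma/H$. Let $\Phi$ and the radii $s_\alpha$ vary independently, and put $\bar s=s_0\Phi^{-1/n}$ and $y_\alpha=\bar s^2/s_\alpha^2$. By Eq.~(\ref{couplings}), the potential, the fluxes and the internal curvature combine into
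\begin{equation}
\label{valley}
U+\sum_\alpha\left[\frac{f}{2s_\alpha^{2d}}-\frac{d(d-1)\Phi}{2s_\alpha^2}\right]\simeq\frac{(d-1)\Phi}{2\bar s^2}\sum_\alpha\left(y_\alpha^d-d\,y_\alpha+d-1\right).
\end{equation}
Each summand is non-negative and has a non-degenerate minimum at $y_\alpha=1$, its only zero. The potential thus has a valley $s_\alpha=\bar s(\Phi)$, along which $\Phi V_{\rm int}$ is constant, and the directions across it have masses set by $1/s$. In the four-dimensional Einstein frame, ordinary matter couples to the scalars only through $\Phi V_{\rm int}$. It therefore feels no long-range scalar force, and Eq.~(\ref{Gdef}) is the locally measured Newton's constant.

Along the valley we write $\Phi=e^{3\psi}$ and $x=\ln a$. The total volume is proportional to $e^{-3\delta}$, where $\delta=\psi-x$. We keep the particle numbers and the axion gradients fixed. The action then reduces to four-dimensional general relativity with the Lagrangian $a^3(-3H^2+\frac c2\dot\psi^2-P)$, where Eqs.~(\ref{u})--(\ref{a3N}) give
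\begin{equation}
\begin{aligned}
\frac{P(x,\psi)}{H_0^2}={}&\left(3+\frac c2\right)\Omega_\Lambda+\frac c2\Omega_{\rm m}e^{-3\psi}+\frac c4\Omega_{\rm r}e^{-4\psi}\\
&+\left[(3-c)\Omega_{\rm m}-c\,\Omega_\Lambda e^{3\psi}\right]e^{-3x}+3\left(1-\frac c4\right)\Omega_{\rm r}e^{-4x}.
\end{aligned}
\end{equation}
The equations $c(\ddot\psi+3H\dot\psi)=-P_\psi$ and $\dot H+3H^2=P+P_x/6$ combine into
\begin{equation}
H^2\psi''+\left(P+\frac{P_x}{6}\right)\psi'+\frac{P_\psi}{c}=0,
\end{equation}
where a prime denotes ${\rm d}/{\rm d}x$. Linearizing about $\psi=x$, the coefficient of $\delta$ is $P_\psi+P_{x\psi}/6+P_{\psi\psi}/c$, and we obtain
\begin{equation}
\delta''+\left(3+\frac{\dot H}{H^2}\right)\delta'+\frac{H_0^2}{H^2}\left[(4-c)\frac{\Omega_{\rm r}}{a^4}+\frac32(3-c)\frac{\Omega_{\rm m}}{a^3}-\frac32(6+c)\Omega_\Lambda\right]\delta=0 .
\end{equation}
For $c$ in the range (\ref{window}), $\delta$ oscillates with amplitude $a^{-1/2}$ in the radiation era and $a^{-3/4}$ in the matter era, as in the usual scaling solutions~\cite{CLW98}. The square bracket changes sign only at a redshift between $0.6$ and $0.9$, which leaves less than one e-fold of growth before the present. The actual shear $\hat\sigma_i$ obeys $\hat\sigma_i'+3\hat\sigma_i=3\sigma_i[1+O(\delta,\delta')]$, where $\sigma_i$ are the constants that appear in $h_i$. Thus constant total volume, $\Lambda$CDM expansion and constant shear are all approached during the radiation and matter eras.

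\section{Conclusion}

We have shown that a higher-dimensional steady state universe with exact $\Lambda$CDM expansion and a quiescent anisotropy needs neither negative energy nor a varying gravitational coupling. In ghost-free dilaton gravity with an unwarped metric, the single inequality (\ref{N}) decides whether such a universe is compatible with the NEC. Whenever it is satisfied, the action (\ref{dark}) with the couplings (\ref{couplings}) gives an exact solution with $\dot G=0$ whose sources obey the dominant energy condition. The present day can be reached precisely when there are at least four internal dimensions, and the steady state must end at a finite scale factor.

The couplings were reconstructed from the desired history, and they include the usual tuning of the vacuum energy against the internal curvature. We have not derived them from a microscopic theory, and we have not studied inhomogeneous perturbations or CMB polarization. These should distinguish the model from $\Lambda$CDM. The light scalar carries a fraction $c/4$ of the energy density in the radiation era and $c/3$ in the matter era, and the dark matter mass has fallen by a fraction of about $a_*^{-3}$ by today. For $c=0.04$, which requires $n\geq21$, these numbers are $1\%$, $1.3\%$ and $3.5\%$. Through Eq.~(\ref{cdef}), observational limits on them would become lower limits on the number of dimensions of a steady state universe.

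\end{document}
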